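\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\Gage}{G^{\mathrm{age}}}
\newcommand{\tg}{t_{\mathrm{gel}}}
\newcommand{\uv}{\underline v}
\newcommand{\uw}{\underline w}
\newcommand{\dL}{d_{\mathrm L}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uniform-in-time age evolution and relaxation to equilibrium\\ in the mean field forest fire model}
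\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean field forest fire model of R\'ath and T\'oth throughout its self-organized critical regime. Crane, R\'ath and Yeo proved that the empirical distribution of vertex ages has a deterministic limit at each fixed time, when the initial graph is a subcritical or critical age-driven random graph with finite mean age. We prove that the convergence is uniform over the infinite time horizon, and we allow any initial graph whose ages and cluster sizes have a limiting joint law. The limiting age distribution approaches a universal equilibrium at rate $e^{-t}$ in total variation, and this rate is optimal. The critical forest fire equations are well-posed for every initial distribution, all their solutions converge to the fixed point, and the burning rate tends to $1/2$. We deduce Crane's conjecture on the stationary state of the finite model. The main tool is an explicit Lyapunov function.
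\end{abstract}

\tableofcontents

\section{Introduction}

Consider a network in which links accumulate slowly and are lost in sudden collapses. A large connected cluster is likely to be destroyed, and its destruction makes room for new growth. Such feedback can hold a system at a critical point without any tuning of parameters, a phenomenon known as \emph{self-organized criticality}. But the feedback acts with a delay, since the fragments of a destroyed cluster need time to regrow. It is therefore not obvious whether the system settles down or keeps oscillating among critical states.

We answer this question for the \emph{mean field forest fire} (MFFF) of R\'ath and T\'oth \cite{RT}, which has the following dynamics on $n$ vertices.
\begin{itemize}
\item Every pair of vertices acquires an edge at rate $1/n$.
\item Every vertex is hit by lightning at rate $\lambda(n)$, where $1/n\ll\lambda(n)\ll1$. The cluster of that vertex then \emph{burns}: it loses all its edges and keeps its vertices.
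\end{itemize}
The \emph{age} of a vertex is the time since it last burned.

For suitable initial graphs, the cluster size densities converge as $n\to\infty$ to a solution $\uv(t)$ of the \emph{critical forest fire equations} \cite{RT}, and the empirical age distribution $\pi^n_t$ converges to a deterministic measure $\pi_t$ \cite{CRY}. Both results concern bounded times. The limiting dynamics have the fixed point
\begin{equation}\label{fixed}
w_k=\frac2k\binom{2k-2}{k-1}4^{-k},\qquad d\pi_*(s)=\tfrac12\sech^2(s/2)\,ds,
\end{equation}
at which mass burns at rate $1/2$. Whether this fixed point attracts, even locally, was left open in \cite{CRY,Crane1,Crane2}.

The goal of this paper is to describe the MFFF at all times and from all initial states. Our first main result, Theorem \ref{thm:uniform}, shows that $\pi^n_t$ is close to $\pi_t$ uniformly in $t$, with no moment, criticality or structural hypothesis on the initial graph. The second, Theorem \ref{thm:relax}, shows that
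\[
\|\pi_t-\pi_*\|_{\mathrm{TV}}\le Ce^{-t}
\]
with an absolute constant $C$. The third, Theorem \ref{thm:equil}, shows that the finite model is close to \eqref{fixed} as soon as $n$ and $t$ are both large, whatever their relative size.

The central observation is that the reversed relative entropy
\begin{equation}\label{H}
\H(\uv)=\sum_{k=2}^\infty\frac{w_k}{k}\Big(\frac{v_k}{w_k}-1-\log\frac{v_k}{w_k}\Big)
\end{equation}
decreases along solutions of the critical forest fire equations. Singletons are left out of the sum, so the burning rate, which is defined only implicitly, does not enter its derivative.

\section{Statements of results}

We define the model in \S\ref{ss:model}, its deterministic limit in \S\ref{ss:eqs} and the relevant random graphs and trees in \S\ref{ss:irg}. The main results are in \S\ref{ss:main}. Earlier work and remaining questions are discussed in \S\ref{ss:other} and \S\ref{ss:open}.

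\subsection{The mean field forest fire}\label{ss:model}

Let $\G^n_t$ be the graph on $[n]=\{1,\dots,n\}$ at time $t$. We assume throughout that
\[
\lambda(n)\to0,\qquad n\lambda(n)\to\infty .
\]
Vertex $i$ has an age $a^n_t(i)\in[0,\infty)$, which grows at unit speed and is set to $0$ whenever $i$ burns. The \emph{initial state} consists of $\G^n_0$ and the ages $\underline a^n_0$. It may be random, and it is independent of the later edge arrivals and lightning strikes. Write $C^n_t(i)$ for the size of the cluster of $i$, and put
\[
v^n_k(t)=\frac1n\#\{i:C^n_t(i)=k\},\qquad \pi^n_t=\frac1n\sum_{i=1}^n\delta_{a^n_t(i)} .
\]

\begin{assumption}[Convergent initial state]\label{ass}
The measures $\frac1n\sum_i\delta_{(a^n_0(i),C^n_0(i))}$ converge weakly, in probability, to a deterministic probability measure $\mu_0$ on $[0,\infty)\times(\N\cup\{\infty\})$.
\end{assumption}

Here $\N\cup\{\infty\}$ is the one-point compactification, so giant clusters are allowed. Every deterministic sequence of initial states with tight age distributions satisfies the assumption along a subsequence. Unbounded clusters will turn out to burn at once. We therefore let $\mu$ be the measure on $[0,\infty)\times\N$ obtained from $\mu_0$ by moving all the mass on $[0,\infty)\times\{\infty\}$ to the point $(0,1)$, and we set $v_k(0)=\mu([0,\infty)\times\{k\})$.

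\subsection{Critical forest fire equations}\label{ss:eqs}

A \emph{solution} is a family $\uv(t)=(v_k(t))_{k\ge1}$ of nonnegative measurable functions such that for all $t\ge0$
\begin{equation}\label{ffe}
v_k(t)=v_k(0)+\int_0^t\Big(\frac k2\sum_{i+j=k}v_iv_j-kv_k\Big)ds\quad(k\ge2),\qquad\sum_{k\ge1}v_k(t)=1 .
\end{equation}

\begin{theorem}[Well-posedness for every initial distribution]\label{thm:wp}
For every probability vector $\uv(0)$, the system \eqref{ffe} has exactly one solution. It is continuous in $\ell^1$. Let $\tg=(\sum_kkv_k(0))^{-1}\in[0,1]$. Then $v_1$ is absolutely continuous, and the \emph{burning rate} $\varphi:=\dot v_1+v_1$ vanishes on $[0,\tg)$ and is positive and continuous on $(\tg,\infty)$.
\end{theorem}

\begin{definition}[Limiting age distribution]
For $t\ge0$, let $x_t:[0,t]\to[0,\infty)$ solve $\ddot x=\varphi e^{-x}$ with $x(t)=\dot x(t)=0$. Define $\pi_t$ by
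\begin{equation}\label{pit}
\int f\,d\pi_t=\int_0^tf(t-s)\,e^{-x_t(s)}\varphi(s)\,ds+\int f(a+t)\,e^{-kx_t(0)}\,d\mu(a,k).
\end{equation}
\end{definition}

The first term describes the vertices that last burned at a time $s\in(0,t)$, and the second describes the remaining ones. It follows from \eqref{back} below, with $s=0$, that $\pi_t$ is a probability measure.

\subsection{Age-driven random graphs and branching processes}\label{ss:irg}

The following objects are from \cite{CRY}. Given ages $\underline a^n$, the inhomogeneous random graph $\Gage(n,\underline a^n)$ contains each edge $\{i,j\}$ independently with probability $1-\exp(-(a^n(i)\wedge a^n(j))/n)$. Given a probability measure $\pi$ on $[0,\infty)$, the multitype Galton--Watson tree $T^\pi$ has a root $\rho$ whose age $a(\rho)$ has law $\pi$. The children of a vertex of age $a$ have ages forming a Poisson process of intensity $(a\wedge b)\,d\pi(b)$.

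We say that random graphs $G^n$ \emph{converge locally} to an almost surely finite rooted tree $T$ if, for each finite rooted graph $H$, the fraction of vertices whose rooted cluster is isomorphic to $H$ converges in probability to $\P(T\simeq H)$. For finite limits this is the same as local weak convergence in probability.

\subsection{Main results}\label{ss:main}

Let $\dL$ be the L\'evy metric, which metrizes weak convergence. For pairs consisting of a cluster size distribution and an age distribution, write
\[
\operatorname{dist}\big((\uv,\pi),(\uv',\pi')\big)=\|\uv-\uv'\|_{\ell^1}+\dL(\pi,\pi').
\]

\begin{theorem}[Uniform-in-time convergence of the empirical age distribution]\label{thm:uniform}
Under Assumption \ref{ass}, for all $\epsilon,h,T>0$,
\[
\lim_{n\to\infty}\ \sup_{s\ge h}\ \P\Big(\sup_{t\in[s,s+T]}\operatorname{dist}\big((\uv^n(t),\pi^n_t),(\uv(t),\pi_t)\big)>\epsilon\Big)=0 .
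\]
If $\mu_0$ has no mass at cluster size $\infty$, this also holds with $h=0$.
\end{theorem}

The supremum over $s$ cannot be moved inside the probability, because for fixed $n$ the process keeps returning to the empty graph.

\begin{theorem}[Relaxation to equilibrium]\label{thm:relax}
There are absolute constants $\gamma>1$, $C$ and $C_1,C_2,\dots$ such that, for every initial measure $\mu$,
\begin{align}
\|\pi_t-\pi_*\|_{\mathrm{TV}}&\le Ce^{-t}&&(t\ge0),\label{rate1}\\
|\varphi(t)-\tfrac12|\le Ce^{-\gamma t},\qquad|v_k(t)-w_k|&\le C_ke^{-\gamma t}&&(t\ge7).\label{rate2}
\end{align}
In particular $\uv(t)\to\uw$ in $\ell^1$, uniformly over all solutions of \eqref{ffe}.
\end{theorem}

\begin{remark}[Optimality]
If all initial ages are $0$, then $\pi_t$ is supported on $[0,t]$, while $\pi_*((t,\infty))=2/(1+e^t)\ge e^{-t}$. So \eqref{rate1} is sharp up to the value of $C$.
\end{remark}

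\begin{theorem}[The finite model forgets its initial state]\label{thm:equil}
Let $s_n\to\infty$, however slowly or quickly. For any sequence of initial states and all $\epsilon,T>0$,
\[
\lim_{n\to\infty}\P\Big(\sup_{t\in[s_n,s_n+T]}\operatorname{dist}\big((\uv^n(t),\pi^n_t),(\uw,\pi_*)\big)>\epsilon\Big)=0 .
\]
\end{theorem}

\begin{theorem}[Local limits]\label{thm:local}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $\G^n_0$ is distributed as $\Gage(n,\underline a^n_0)$ given $\underline a^n_0$, and that $\pi^n_0$ converges weakly in probability to any probability measure $\pi_0$ on $[0,\infty)$. Then Assumption \ref{ass} holds, with $\mu_0$ the law of $(a(\rho),|T^{\pi_0}|)$. For each $t>0$, the graphs $\G^n_t$ converge locally to $T^{\pi_t}$.
\item For any initial states and any $s_n\to\infty$, the graphs $\G^n_{s_n}$ converge locally to $T^{\pi_*}$.
\end{enumerate}
\end{theorem}

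For fixed $n$ the graph process is an irreducible finite Markov chain. Running its stationary version from time $-\infty$ defines stationary ages too. Applying Theorems \ref{thm:equil} and \ref{thm:local}(ii) to this process gives the following.

\begin{corollary}[The stationary state]\label{cor:stat}
In the stationary MFFF, for every $T>0$,
\[
\sup_{t\in[0,T]}\operatorname{dist}\big((\uv^n(t),\pi^n_t),(\uw,\pi_*)\big)\to0
\]
in probability, and the stationary graph converges locally to $T^{\pi_*}$.
\end{corollary}

\subsection{Relation to other work}\label{ss:other}

\subsubsection{Limits over bounded time intervals}

R\'ath and T\'oth \cite[Theorems 1, 2]{RT} proved well-posedness of \eqref{ffe} and convergence of $\uv^n$ when $\uv(0)$ is a probability vector with finite third moment. Crane, Freeman and T\'oth \cite{CFT} made this convergence locally uniform in time. Crane, R\'ath and Yeo \cite[Theorems 2.19, 2.20]{CRY} proved convergence of $\pi^n_t$ and identified the local limit for fixed $t$. They work in the setting of Theorem \ref{thm:local}(i), with the further hypotheses that $\pi_0$ has finite mean and that $T^{\pi_0}$ is almost surely finite. They also extend well-posedness to initial distributions whose generating function has an analytic inverse near $1$. Theorems \ref{thm:wp}, \ref{thm:uniform} and \ref{thm:local} remove all of these hypotheses.

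\subsubsection{Long-time behaviour}

The time average of $\varphi$ was known to tend to $1/2$ \cite{CFT}. Under the hypotheses of \cite{CRY}, $\pi_t$ solves an autonomous age differential equation, which Crane \cite{Crane2} proved to be well-posed and whose stability he left open. Theorem \ref{thm:relax} gives its global stability. Theorem \ref{thm:relax} also answers Question 2 of \cite[\S2.7]{CRY}: there are no non-constant periodic or chaotic solutions, and $\varphi(t)\to1/2$. Corollary \ref{cor:stat} answers Question 1 there and proves \cite[Conjecture 1]{Crane1}. The tree $T^{\pi_*}$ is the \emph{steady state cluster} of \cite{Crane1}.

\subsubsection{Sources of the methods}

The reformulation of \eqref{ffe} as a controlled Burgers equation, its study along characteristics, and the bound on the burnt mass obtained by counting clusters are due to \cite{RT}. The interpretation of the characteristics as survival probabilities is due to \cite{CFT}. Our formula \eqref{phi} for $\varphi$ is a relative of the cubic formula in \cite[Theorem 2.21]{CRY}, and \S\ref{ss:loc} adapts the proof of \cite[Theorem 2.6]{CRY}. The function $r-1-\log r$ in \eqref{H} is familiar from Volterra's Lyapunov functions in population dynamics. To our knowledge the monotonicity of \eqref{H} is new.

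\subsection{Open questions}\label{ss:open}

\begin{enumerate}
\item We do not determine the best exponent $\gamma$ in \eqref{rate2}. Is it given by the rightmost zeros of the analytic continuation of the function in Lemma \ref{lem:zeros}?
\item Our proofs give no rate of convergence in $n$. How does the error depend on $\lambda(n)$?
\item Crane \cite{Crane2} tentatively conjectured that the Wasserstein distance from $\pi_t$ to $\pi_*$ is itself monotone. We do not decide this.
\end{enumerate}

\subsection{Overview of the rest of the paper}

In \S\ref{s:char} we prove Theorem \ref{thm:wp}, except for existence, together with estimates that hold uniformly over all solutions. In \S\ref{s:relax} we prove Theorem \ref{thm:relax}. In \S\ref{s:finite} we turn to the finite model and prove existence and the remaining theorems. Unless stated otherwise, $c$ and $C$ denote positive absolute constants that may change from line to line.

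\section{Characteristics of the critical forest fire equations}\label{s:char}

Throughout this section $\uv$ is an arbitrary solution of \eqref{ffe}. We often use that $\uv(s+\cdot)$ is again a solution.

\subsection{A priori bounds}

Define the \emph{burnt mass} $\Phi$ and the density $N$ of non-singleton clusters by
\[
\Phi(t)=v_1(t)-v_1(0)+\int_0^tv_1\,ds,\qquad N(t)=\sum_{k\ge2}\frac{v_k(t)}k\in[0,\tfrac12].
\]

\begin{lemma}[Basic estimates]\label{lem:basic}
$\Phi$ is nondecreasing and right-continuous. For $s\le t$,
\begin{equation}\label{count}
N(t)-N(s)=\int_s^t(v_1-\tfrac12)\,dr,\qquad\Big|\Phi(t)-\Phi(s)-\frac{t-s}2\Big|\le1 .
\end{equation}
With $c_0=e^{-3}/4$, we have $v_1(t)\ge c_0$ for $t\ge2$, and $v_k(t)\ge c_0^k$ for all $k$ and $t\ge3$.
\end{lemma}

\begin{proof}
By \eqref{ffe}, the derivative of $\sum_{k=2}^Kv_k$ is $v_1-\sum_{i\le K<i+j}iv_iv_j$. Letting $K\to\infty$ gives
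\[
\Phi(t)=\lim_{K\to\infty}\int_0^t\sum_{i\le K<i+j}iv_iv_j\,ds,
\]
which is nondecreasing. The function $v_1=\inf_K(1-\sum_{k=2}^Kv_k)$ is upper semicontinuous. Hence so is $\Phi$, and $\Phi$ is right-continuous.

Dividing \eqref{ffe} by $k$ and summing over $k\ge2$ gives the first part of \eqref{count}. The second follows because $0\le v_1+N\le1$.

By \eqref{count}, $v_1\ge1/4$ somewhere in each interval $[t-2,t]$. Since $e^tv_1(t)$ is nondecreasing, $v_1(t)\ge ec_0$ for $t\ge2$. The functions $(ec_0)^k\frac{k^{k-1}}{k!}r^{k-1}e^{-kr}$ solve the differential equations in \eqref{ffe} for $k\ge2$ and vanish at $r=0$, while for $k=1$ the function is $ec_0e^{-r}$. By induction on $k$ they are lower bounds for $v_k(t-1+r)$ when $t\ge3$. Take $r=1$.
\end{proof}

\subsection{Characteristics and the burning rate}

For $x\ge0$ let $u(t,x)=\sum_kv_k(t)(1-e^{-kx})$. This function is increasing, concave and continuous in $x$, and analytic for $x>0$. It satisfies $u(t,0)=0$ and $1-e^{-x}\le u\le1$. Summing \eqref{ffe} gives
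\begin{equation}\label{burgers}
u(t,x)+e^{-x}\Phi(t)=u(0,x)+\int_0^tu\,\partial_xu\,ds\qquad(x>0).
\end{equation}
A \emph{characteristic} is a solution of $\dot x=-u(t,x)$ in the region $x>0$. Along a characteristic, put $p=u(t,x(t))$ and $q=p+\Phi e^{-x}$. The chain rule applied to \eqref{burgers} gives
\begin{equation}\label{traj}
\dot x=-p,\qquad\dot q=\Phi e^{-x}p,\qquad\text{where }p=q-\Phi e^{-x}.
\end{equation}
Equivalently, $\dot x=-p$ and $dp=-e^{-x}\,d\Phi$.

We call any solution of \eqref{traj}, without restriction on the sign of $x$, a \emph{trajectory}. On a trajectory $x$ is convex, so $e^{-x}$ is locally bounded, and trajectories exist for all times. The system \eqref{traj} is an ordinary differential equation for $(x,q)$ that is entire in these variables and has the locally bounded coefficient $\Phi$. Trajectories therefore depend analytically on their data at any given time.

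For $\xi>0$, let $x(\cdot\,;\xi)$ be the trajectory with $x(0)=\xi$ and $p(0)=u(0,\xi)$. It is a characteristic until the first time $\tau(\xi)$ at which it hits $0$. Let $x_t$ be the trajectory with $x(t)=p(t)=0$, and put $\xi_t=x_t(0)$.

The characteristic through $(t,y)$ extends back to time $0$, and its data $(y,u(t,y))$ tend to $(0,0)$ as $y\downarrow0$. Since characteristics do not cross, they decrease to $x_t$ on $[0,t]$. Consequently $\tau(\xi)>t$ if and only if $\xi>\xi_t$, and
\begin{equation}\label{back}
u(s,x_t(s))=\int_{(s,t]}e^{-x_t}\,d\Phi\qquad(0\le s\le t).
\end{equation}

\begin{lemma}[No macroscopic fires]\label{lem:cont}
$\Phi$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ jumps by $\epsilon>0$ at a time $t>0$. Then $p\ge\epsilon$ on $[0,t)$ along $x_t$, so $\xi_t>0$. For $\xi$ close to $\xi_t$ we have $p(\cdot\,;\xi)\ge\epsilon/2$ on $[0,t)$. The analytic function $\xi\mapsto x(t;\xi)$ is positive to the right of $\xi_t$. It is nonpositive just to the left, because there $\tau(\xi)\le t$ and the trajectory decreases on $[0,t]$. Its zeros are isolated, so it is strictly negative just to the left of $\xi_t$. Hence $\tau(\xi)<t$ there, and $\tau(\xi)\to t$ as $\xi\uparrow\xi_t$.

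Let $r=\tau(\xi)$ be one of these times, and let $y>0$. For $r'$ slightly less than $r$ we have $u(r',y)\ge u(r',x(r';\xi))\ge\epsilon/2$. By \eqref{burgers},
\[
u(r,y)+e^{-y}\big(\Phi(r)-\Phi(r-)\big)\ge\epsilon/2 .
\]
Letting $y\downarrow0$ shows that $\Phi$ jumps by at least $\epsilon/2$ at $r$. There are infinitely many such $r<t$, which contradicts $\Phi(t)<\infty$.
\end{proof}

Thus every $v_k$ is continuous. So $\uv$ is continuous in $\ell^1$, and $u$ is continuous on $[0,\infty)^2$. We write
\[
J=\partial_\xi x,\qquad I=\partial_\xi p=-\dot J,\qquad L=\partial_\xi^2x .
\]

\begin{lemma}[The burning rate]\label{lem:phi}
The map $\tau$ is an increasing $C^1$ diffeomorphism from $(0,\infty)$ onto $(\tg,\infty)$. For each $\xi>0$ the following hold.
\begin{enumerate}[(i)]
\item $x(\cdot\,;\xi)\ge0$ at all times, and $p$ vanishes at time $\tau(\xi)$.
\item $\tau(\xi)$ is the first zero of $J(\cdot\,;\xi)$, and $I\ge\partial_xu(0,\xi)>0$ on $[0,\tau(\xi)]$.
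\end{enumerate}
Moreover $\Phi=0$ on $[0,\tg]$, and $\Phi$ is $C^1$ on $(\tg,\infty)$. At $t=\tau(\xi)$ its derivative $\varphi$ satisfies
\begin{equation}\label{phi}
\varphi=\frac{I^2}{L},\qquad LI=|\partial_x^2u(0,\xi)|+\int_0^tJ^3e^{-x}\,d\Phi>0 .
\end{equation}
\end{lemma}

\begin{proof}
Before time $\tau(\xi)$ we have $0\le p\le1-e^{-\xi}\Phi(t)$, and $\Phi(t)\to\infty$ by \eqref{count}. So $\xi\le\tau(\xi)<\infty$. By continuity of $u$, the value of $p$ at time $\tau(\xi)$ is $u(\tau(\xi),0)=0$. Convexity now gives (i).

By (i), the function $\xi'\mapsto x(\tau(\xi);\xi')$ has a minimum at $\xi$, so $J(\tau(\xi);\xi)=0$. At earlier times $J=\exp(-\int\partial_xu)>0$, where the integral is along the characteristic. Since $dI=e^{-x}J\,d\Phi$, we obtain (ii).

We also have $d\dot L=e^{-x}(J^2-L)\,d\Phi$, so $d(J\dot L-L\dot J)=J^3e^{-x}\,d\Phi$. Integrating from $0$ to $\tau(\xi)$ gives the second formula in \eqref{phi}. The zero in (ii) is simple, so by the implicit function theorem $\tau$ is $C^1$, with $\tau'=L/I>0$.

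Next compare $p(\tau(\xi');\xi')=0$ with $p(\tau(\xi);\xi)=0$. As $\xi'\to\xi$, the relation $dp=-e^{-x}d\Phi$ gives
\[
0=(I+o(1))(\xi'-\xi)-(1+o(1))\big(\Phi(\tau(\xi'))-\Phi(\tau(\xi))\big).
\]
So $(\Phi\circ\tau)'=I$, and $\varphi=I/\tau'=I^2/L$.

For $t\le\tau(0+)$ we have $\xi_t=0$, so $\Phi(t)=0$ by \eqref{back}. Finally, integrating the equation for $J$ and using $0\le J\le1$ gives
\[
\tau(\xi)\,\partial_xu(0,\xi)\le1\le\tau(\xi)\,\partial_xu(0,\xi)+\tau(\xi)\,\Phi(\tau(\xi)).
\]
Letting $\xi\downarrow0$ shows that $\tau(0+)=\tg$.
\end{proof}

In particular $d\Phi=\varphi\,dt$, and $x_t$ is the function that appears in \eqref{pit}.

\subsection{Uniqueness}

\begin{lemma}[Uniqueness]\label{lem:unique}
Two solutions with the same initial value coincide.
\end{lemma}

\begin{proof}
We mark the objects belonging to the second solution with a tilde. The function $\Phi$ determines $v_1$, and then all $v_k$ by induction. By continuity and restarting, it suffices to prove that
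\[
\Delta:=\int_0^h|\Phi-\tilde\Phi|\,dt
\]
vanishes for some $h\in(0,1]$.

For $\xi\in(0,1]$ let $\hat J=J/\partial_xu(0,\xi)$. On $[0,1]$, the trajectories $(x,q)(\cdot\,;\xi)$ stay in a fixed compact set. The function $\hat J$ is the first component of the solution of the linearization of \eqref{traj} with initial value $(1/\partial_xu(0,\xi),1)$. By concavity of $u(0,\cdot)$, this initial value is bounded uniformly in $\xi\le1$. Gr\"onwall's inequality therefore gives a constant $A$, depending only on $\uv(0)$, such that
\begin{equation}\label{gron}
|q-\tilde q|\le\epsilon,\qquad|\hat J-\tilde{\hat J}|\le\epsilon\qquad\text{on }[0,h]\times(0,1],\quad\text{where }\epsilon:=A\Delta .
\end{equation}
Extend $\Phi$ and $\tilde\Phi$ by zero to negative times. We claim that
\begin{equation}\label{levy}
\Phi(t-\epsilon)\le\tilde\Phi(t)+\epsilon\qquad(0\le t\le h).
\end{equation}
We may assume that $t-\epsilon>\tg$. Then $t-\epsilon=\tau(\xi)$ for some $\xi\le1$. If $\tilde\tau(\xi)>t$, then by Lemma \ref{lem:phi}(ii) the function $\tilde{\hat J}$ is positive on $[0,t]$ and has slope at most $-1$ there. So $\tilde{\hat J}(t-\epsilon)>\epsilon$, whereas $\hat J(t-\epsilon)=0$. This contradicts \eqref{gron}. Hence $\tilde\tau(\xi)\le t$.

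By \eqref{traj}, $q$ is nondecreasing before $\tau(\xi)$ and nonincreasing afterwards. So $\max_{[0,h]}q=\Phi(\tau(\xi))$, and likewise for $\tilde q$. Now \eqref{gron} gives $\Phi(t-\epsilon)\le\tilde\Phi(\tilde\tau(\xi))+\epsilon\le\tilde\Phi(t)+\epsilon$, which is \eqref{levy}.

The same inequality holds with the two solutions exchanged. Therefore
\[
\Delta\le\int_0^h\big(\Phi(t)-\Phi(t-\epsilon)+\tilde\Phi(t)-\tilde\Phi(t-\epsilon)+\epsilon\big)\,dt\le A\Delta\big(\Phi(h)+\tilde\Phi(h)+h\big).
\]
For small $h$ this forces $\Delta=0$.
\end{proof}

\subsection{Estimates that are uniform over all solutions}

\begin{lemma}[Characteristics come from far away]\label{lem:escape}
For $t\ge5$ we have $x_t(t-5)\ge1/2$. Moreover, for any $t\ge0$, if $x$ is a characteristic on $[0,t]$ or $x=x_t$, then
\begin{equation}\label{escape}
e^{-x(s)}\le Ce^{-x(t)-(t-s)}\qquad(0\le s\le t).
\end{equation}
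\end{lemma}

\begin{proof}
Put $y=x_t(t-5)$. Since $x_t$ is nonincreasing on $[0,t]$, \eqref{count} gives
\[
y=\int_{t-5}^t(r-t+5)e^{-x_t(r)}\,d\Phi(r)\ge e^{-y}\big(\Phi(t)-\Phi(t-4)\big)\ge e^{-y}.
\]
So $y\ge1/2$.

Because $u\ge1-e^{-x}$, the function $s\mapsto e^s(e^{x(s)}-1)$ is nonincreasing. This gives \eqref{escape} when $x(t)\ge1/2$. When $x(t)<1/2$, the bound is trivial for $t-s\le5$. For $t-s>5$ it follows from the same monotonicity and $x(t-5)\ge x_t(t-5)\ge1/2$.
\end{proof}

\begin{lemma}[Uniform smoothness]\label{lem:smooth}
$\varphi$ is smooth on $[7,\infty)$, and each of $\varphi,\dot\varphi,\ddot\varphi,\dots$ is bounded there by an absolute constant.
\end{lemma}

\begin{proof}
Restart the solution five time units before the time of interest. It is then enough to bound the derivatives of $\varphi$ at $t=5$, assuming $v_1(0)\ge c_0$.

We have $\xi_5\in[1/2,5]$. On this interval each $x$-derivative of $u(0,\cdot)$ is bounded, while $\partial_xu(0,\cdot)$ and $|\partial_x^2u(0,\cdot)|$ are at least $c_0e^{-5}$. Also $\Phi(5)\le7/2$. By the variational equations of \eqref{traj}, each $\xi$-derivative of $x$ and $p$ at $(5,\xi_5)$ is bounded by an absolute constant. By Lemma \ref{lem:phi}, $I\ge c$ and $L\ge c$ at this point.

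Near this point we may therefore write $x(t;\xi)=X(t,p(t;\xi))$. The function $X$ and all its $p$-derivatives are $C^1$. Put $b_m(t)=\partial_p^mX(t,0)$. Each $b_m(5)$ is bounded by an absolute constant. By Lemma \ref{lem:phi},
\[
b_0=b_1=0,\qquad b_2=L/I^2=1/\varphi,\qquad b_2(5)\ge c .
\]
Differentiating $x=X(t,p)$ in $t$ gives $\partial_tX=-p+\varphi e^{-X}\partial_pX$. Hence $\dot b_m$ is a fixed polynomial in $1/b_2$ and $b_2,\dots,b_{m+1}$. By induction every derivative of $\varphi=1/b_2$ exists and is a fixed polynomial in $1/b_2$ and finitely many of the $b_m$. This gives the required bounds at $t=5$.
\end{proof}

\section{Relaxation to equilibrium}\label{s:relax}

This section is devoted to the proof of Theorem \ref{thm:relax}. In \S\ref{ss:lyap} we prove convergence without a rate. In \S\ref{ss:volt} and \S\ref{ss:rate} we obtain the rate for $\varphi$ and $\uv$, and in \S\ref{ss:ages} we transfer it to the ages.

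We use the standard Landau--Kolmogorov interpolation inequality. For smooth $f$ on an interval of length one and integers $0\le m<\ell$, it states that
\begin{equation}\label{interp}
\|f^{(m)}\|_\infty\le C(\ell)\,\|f\|_\infty^{1-m/\ell}\big(\|f\|_\infty+\|f^{(\ell)}\|_\infty\big)^{m/\ell}.
\end{equation}

\subsection{The Lyapunov function}\label{ss:lyap}

The sequence $w_k$ is decreasing, is of order $k^{-3/2}$, and has generating function $1-\sqrt{1-z}$. In particular
\begin{equation}\label{catalan}
w_1=\tfrac12,\qquad\sum_{i+j=k}w_iw_j=2w_k\quad(k\ge2).
\end{equation}
Write $\sigma_K=\sum_{k>K}w_k$ and $\psi(r)=r-1-\log r\ge0$. For $t\ge3$ put
\[
r_k=\frac{v_k}{w_k},\qquad Z_{ij}=\frac{r_ir_j}{r_1r_{i+j}},\qquad D=v_1\sum_{i,j\ge1}w_iw_j\,\psi(Z_{ij}).
\]
By Lemma \ref{lem:basic}, $w_k\psi(r_k)\le v_k+kw_k\log(1/c_0)$. Hence, for $K\ge1$ and $t\ge3$,
\begin{equation}\label{Htail}
\sum_{k>K}\frac{w_k}k\psi(r_k)\le\frac1K+\sigma_K\log\frac1{c_0}.
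\end{equation}
In particular $\H(t):=\H(\uv(t))\le C$ for $t\ge3$.

\begin{proposition}[Entropy inequality]\label{prop:lyap}
For $3\le s\le t$ we have $\H(t)+\int_s^tD\,dr\le\H(s)$.
\end{proposition}

\begin{proof}
Let $\H_K$ be the sum \eqref{H} restricted to $k\le K$. Let $D_K$ be the sum defining $D$ restricted to $i+j\le K$. By \eqref{ffe} and $r_1=2v_1$,
\begin{align*}
\dot\H_K&=\sum_{k=2}^K\Big(1-\frac1{r_k}\Big)\Big(\frac12\sum_{i+j=k}v_iv_j-v_k\Big)\\
&=\frac12\sum_{i+j\le K}v_iv_j-\sum_{k=2}^Kv_k+\sum_{k=2}^Kw_k-v_1\sum_{i+j\le K}w_iw_jZ_{ij}\\
&\le v_1+\sum_{k>K}v_k-v_1\sum_{i+j\le K}w_iw_j\big(\psi(Z_{ij})+1+\log Z_{ij}\big).
\end{align*}
By \eqref{catalan}, $\sum_{i+j\le K}w_iw_j=1-2\sigma_K$. The same sum equals $\sum_{i\le K}w_i(1-\sigma_{K-i})$, so $\sum_{i\le K}w_i\sigma_{K-i}=\sigma_K$.

Put $\ell_i=\log(r_i/r_1)$. Then $\ell_1=0$ and $\log Z_{ij}=\ell_i+\ell_j-\ell_{i+j}$. Using \eqref{catalan} again,
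\[
\sum_{i+j\le K}w_iw_j\log Z_{ij}=2\sum_{i\le K}w_i(1-\sigma_{K-i})\ell_i-2\sum_{k\le K}w_k\ell_k=-2\sum_{i\le K}w_i\sigma_{K-i}\ell_i .
\]
For $i\le K$ we have $\ell_i\le\log(1/(2c_0w_K))$. Altogether,
\[
\dot\H_K+D_K\le\sum_{k>K}v_k+2\sigma_K\Big(1+\log\frac1{2c_0w_K}\Big).
\]
The last term is $O(K^{-1/2}\log K)$. Integrate over $[s,t]$ and let $K\to\infty$, using monotone convergence on the left and dominated convergence on the right.
\end{proof}

\begin{corollary}[Global stability]\label{cor:conv}
As $t\to\infty$ we have $v_k(t)\to w_k$ for each $k$ and $\varphi(t)\to1/2$, uniformly over all solutions.
\end{corollary}

\begin{proof}
All limits in this proof are uniform over solutions. For $T\ge1$, Proposition \ref{prop:lyap} and \eqref{count} give
\[
\int_3^{3+T}\big(\sqrt T\,D+\tfrac12-v_1\big)\,dt\le C\sqrt T .
\]
So at some time $t_T\in[3,3+T]$ the integrand is at most $C/\sqrt T$. At that time $r_1\ge1-C/\sqrt T$ and $D\le C/\sqrt T$.

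Since $Z_{1k}=r_k/r_{k+1}$, we have $D\ge c_0w_1w_k\psi(r_k/r_{k+1})$. Hence $r_k/r_1\to1$ at time $t_T$ for each $k$, as $T\to\infty$. The constraint $\sum_kw_kr_k=1$ then forces $\limsup r_1\le1$. Thus $r_k(t_T)\to1$ for every $k$, and $\H(t_T)\to0$ by \eqref{Htail}. By monotonicity $\H(t)\to0$, so $v_k(t)\to w_k$ for $k\ge2$.

By Lemma \ref{lem:smooth}, all derivatives of $v_1$ and $v_2$ are bounded on $[7,\infty)$. So \eqref{interp} gives $\dot v_2\to0$, and $v_1^2=\dot v_2+2v_2\to1/4$. Applying \eqref{interp} to $v_1-1/2$ gives $\dot v_1\to0$, and so $\varphi\to1/2$.
\end{proof}

\subsection{A Volterra equation}\label{ss:volt}

In \S\ref{ss:volt} and \S\ref{ss:rate} we shift time by $7$, so that Lemma \ref{lem:smooth} holds on $[0,\infty)$. At the fixed point, $u$ equals $\bar u(x)=\sqrt{1-e^{-x}}$, and $x_t(t-s)$ equals $\bar x(s)=2\log\cosh(s/2)$. With $\vartheta=\vartheta(s)=\tanh(s/2)$, we have
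\[
\bar x'=\bar u(\bar x)=\vartheta,\qquad e^{-\bar x}=1-\vartheta^2\le4e^{-s},\qquad\vartheta'=\tfrac12(1-\vartheta^2).
\]
Define
\[
U=u-\bar u,\qquad\eta=\varphi-\tfrac12,\qquad\Gamma(t,x)=\sum_{k\ge2}\frac{v_k(t)-w_k}ke^{-kx},\qquad M(t)=\Gamma(t,0).
\]
By \eqref{count}, $\dot M=v_1-\frac12$ and $\eta=\ddot M+\dot M$. So $M$ and each of its derivatives are bounded by absolute constants.

From \eqref{ffe} we get $\partial_t\Gamma=\frac12(u^2-\bar u^2)+\dot Me^{-x}$, and by definition $\partial_x\Gamma=U+\dot Me^{-x}$. Hence
\[
(\partial_t-\bar u\,\partial_x)\Gamma=\tfrac12U^2+\dot Me^{-x}(1-\bar u).
\]
Put $\kappa(s)=(1-\vartheta^2)(1-\vartheta)$, so that $\kappa(0)=1$ and $\kappa(s)=O(e^{-2s})$. Integrate the last display along $r\mapsto(r,\bar x(t-r))$, and integrate the term containing $\dot M$ by parts. The two occurrences of $M(t)$ cancel, and we obtain the exact identity
\begin{equation}\label{first}
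F(t):=-\int_0^t\kappa'(t-r)M(r)\,dr=\Gamma(0,\bar x(t))-\kappa(t)M(0)+\frac12\int_0^tU(t-s,\bar x(s))^2\,ds .
\end{equation}
The first expression shows that $F$ and each of its derivatives are bounded. Since $\kappa'(0)=-1/2$, it also gives
\begin{equation}\label{second}
\tfrac12M+g*M=\dot F+2F,\qquad g:=-\kappa''-2\kappa',
\end{equation}
where $*$ is convolution on $[0,\infty)$. Let $S(s)=\sech^4(s/2)=(1-\vartheta^2)^2$. A direct calculation, using $e^{-s}=(1-\vartheta)/(1+\vartheta)$, gives
\[
g=\tfrac32(1-\vartheta^2)(1-\vartheta)^2(1+2\vartheta)=\tfrac32e^{-s}(S-S')=O(e^{-3s}).
\]
We write $\hat f(z)=\int_0^\infty e^{-zs}f(s)\,ds$.

\begin{lemma}[Spectral gap]\label{lem:zeros}
There is $\beta\in(1,3/2)$ such that $\frac12+\hat g(z)\ne0$ whenever $\re z\ge-\beta$.
\end{lemma}

\begin{proof}
We have $\frac12+\hat g(z)=2-\frac32z\,\hat S(z+1)$. The function $\sech(s/2)$ is the characteristic function of a hyperbolic secant distribution. So $S(s)=\E e^{is\zeta}$ for some real random variable $\zeta$. For $\re y>0$ this gives $\hat S(y)=\E(y-i\zeta)^{-1}$, and by Jensen's inequality
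\[
\re\hat S(y)=(\re y)\,\E|y-i\zeta|^{-2}\ge(\re y)\,|\hat S(y)|^2 .
\]
By continuity, the inequality between the outer terms also holds for $\re y=0$.

Suppose that $z$ is a zero with $\re z\ge-1$. Then $1/\hat S(z+1)=3z/4$, so $\frac34\re z\ge\re z+1$. This means $\re z\le-4$, a contradiction. Finally, $\hat g$ is analytic on $\re z>-3$ and tends to zero as $|z|\to\infty$ in $\re z\ge-2$. So there are only finitely many zeros in $\re z\ge-2$, and the lemma follows.
\end{proof}

The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states the following. If $k\in L^1(0,\infty)$ and $1+\hat k$ has no zero in $\re z\ge0$, then there is $R\in L^1(0,\infty)$ such that the solution of $f+k*f=f_0$ is $f=f_0-R*f_0$. Applying it to $k(s)=2e^{\beta s}g(s)$, we deduce from \eqref{second} that
\begin{equation}\label{resolvent}
|M(t)|\le C\sup_{0\le r\le t}e^{-\beta(t-r)}\,|\dot F(r)+2F(r)| .
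\end{equation}

\subsection{Exponential convergence of the burning rate}\label{ss:rate}

Let $\alpha=2\beta/3<1$, and define
\[
\mathcal E(t)=e^{-\alpha t}\max\Big(1,\ \sup_{0\le r\le t}e^{\alpha r}|\eta(r)|\Big).
\]
Then $\mathcal E(t-s)\le e^{\alpha s}\mathcal E(t)$ for $0\le s\le t$. By Lemma \ref{lem:smooth} and Corollary \ref{cor:conv}, $\mathcal E$ is bounded and tends to $0$, uniformly over all solutions.

\begin{lemma}[The forcing is superlinear]\label{lem:F}
$|F(t)|\le C\mathcal E(t)^{3/2}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Along a characteristic, $u^2-\bar u^2=p^2+e^{-x}-1$ has derivative $-2\eta pe^{-x}$. At time $0$ its absolute value is at most $e^{-x(0)}$, because $1-e^{-x}\le u\le1$. By \eqref{escape}, for $y>0$,
\[
|u^2-\bar u^2|(t,y)\le Ce^{-y}\Big(e^{-t}+\int_0^te^{-s}|\eta(t-s)|\,ds\Big)\le Ce^{-y}\mathcal E(t).
\]
We have both $U^2\le|u^2-\bar u^2|$ and $|U|\le|u^2-\bar u^2|/\bar u$. Therefore
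\[
U(t-s,\bar x(s))^2\le C\min\Big(\mathcal E(t),\ \frac{e^{-2(1-\alpha)s}\,\mathcal E(t)^2}{\tanh^2(s/2)}\Big)\le C\min\Big(\mathcal E(t),\frac{\mathcal E(t)^2}{s^2}\Big).
\]
Splitting at $s=\mathcal E(t)^{1/2}$, we see that the integral on the right of \eqref{first} is at most $C\mathcal E(t)^{3/2}$. The other two terms there are $O(e^{-2t})$, and $e^{-2t}\le\mathcal E(t)^{3/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{rate2}]
Fix $\epsilon\in(0,1)$ such that $\gamma:=\beta(1-\epsilon)^2>1$. Apply \eqref{interp} to $F$ on $[t-1,t]$, with $\ell$ large. By Lemma \ref{lem:F},
\[
|\dot F(t)+2F(t)|\le C\mathcal E(t)^{\frac32(1-\epsilon)} .
\]
For $t\le1$ this holds trivially, since then $\mathcal E(t)\ge e^{-1}$. Because $\frac32\alpha=\beta$, \eqref{resolvent} gives the same bound for $|M(t)|$. Applying \eqref{interp} to $M$ in the same way yields
\begin{equation}\label{boot}
|\dot M(t)|+|\eta(t)|\le C\mathcal E(t)^{\frac32(1-\epsilon)^2}=C\mathcal E(t)^{\gamma/\alpha}.
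\end{equation}
Now $\gamma/\alpha>1$ and $\mathcal E\to0$ uniformly. So there is an absolute constant $t_1$ such that $|\eta|\le\mathcal E/2$ on $[t_1,\infty)$. For $t\ge t_1$ we get
\[
e^{\alpha t}\mathcal E(t)\le\max\big(e^{\alpha t_1}\mathcal E(t_1),\ \tfrac12e^{\alpha t}\mathcal E(t)\big),
\]
and therefore $\mathcal E(t)\le Ce^{-\alpha t}$. By \eqref{boot}, both $\eta$ and $v_1-1/2$ are $O(e^{-\gamma t})$.

For $k\ge2$, \eqref{ffe} and \eqref{catalan} give
\[
\big|\dot v_k+k(v_k-w_k)\big|\le k\sum_{i<k}|v_i-w_i| .
\]
Since $\gamma<2\le k$, the bound for $v_k$ follows by induction on $k$.
\end{proof}

\subsection{Convergence of the age distribution}\label{ss:ages}

\begin{proof}[Proof of \eqref{rate1}]
We return to the original time variable. By \eqref{rate2} and \eqref{count},
\[
\int_0^\infty e^r|\eta(r)|\,dr\le C .
\]
This is where we need $\gamma>1$. Fix $t$ and put $y(s)=x_t(t-s)$. The first term of \eqref{pit} has density $y''=\varphi(t-s)e^{-y}$ on $(0,t)$, and $\pi_*$ has density $\bar x''=\frac12e^{-\bar x}$.

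The difference $z=y-\bar x$ satisfies $z(0)=z'(0)=0$. By \eqref{escape}, both $e^{-y}$ and $e^{-\bar x}$ are at most $Ce^{-s}$. So
\[
|z''(s)|\le Ce^{-s}\big(|\eta(t-s)|+|z(s)|\big).
\]
Let $Q(s)=\int_0^s|z''|$. Then $|z(s)|\le sQ(s)$, and
\[
Q(s)\le Ce^{-t}+C\int_0^sre^{-r}Q(r)\,dr\qquad(0\le s\le t).
\]
Gr\"onwall's inequality gives $Q(t)\le Ce^{-t}$. The second term of \eqref{pit} has mass at most $e^{-x_t(0)}\le Ce^{-t}$, and $\pi_*([t,\infty))\le2e^{-t}$. Adding these three bounds proves \eqref{rate1}, and completes the proof of Theorem \ref{thm:relax}.
\end{proof}

\section{Age evolution in the finite model}\label{s:finite}

In \S\ref{ss:tail} we show that large clusters carry little mass, whatever the initial graph. In \S\ref{ss:bdd} we deduce convergence over bounded time intervals. We extend it to all times in \S\ref{ss:long}, and treat local limits in \S\ref{ss:loc}. We write $\lambda=\lambda(n)$ and assume $\lambda\le1$.

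\subsection{Large clusters carry little mass}\label{ss:tail}

\begin{lemma}[Uniform tail bound]\label{lem:tail}
For any initial state, $K\ge1$ and $T>0$,
\[
\E\int_0^T\Big(\sum_{k>K}v^n_k(t)\Big)^2dt\le C(1+T)\Big(\frac1K+\frac1{n\lambda}\Big).
\]
\end{lemma}

\begin{proof}
Sums over $\mathcal C$ range over the clusters at time $t$. Let $b=\frac\lambda n\sum_{\mathcal C}|\mathcal C|^2$. The number of clusters divided by $n$ lies in $[0,1]$. Mergers decrease it at rate at most $1/2$, and fires increase it at rate $b-\lambda$. Hence
\[
\E\int_0^Tb\,dt\le1+\tfrac32T .
\]
Let $x=1/K$ and $f(k)=kx-1+e^{-kx}\in[0,kx]$. Then
\[
f(i+j)-f(i)-f(j)=(1-e^{-ix})(1-e^{-jx}).
\]
Put $W=\frac1n\sum_{\mathcal C}f(|\mathcal C|)\in[0,x]$ and $u^n=\sum_kv^n_k(1-e^{-kx})$. Distinct clusters $\mathcal C,\mathcal C'$ merge at rate $|\mathcal C||\mathcal C'|/n$. So mergers contribute at least
\[
\frac12(u^n)^2-\frac1{2n^2}\sum_{\mathcal C}|\mathcal C|^2=\frac12(u^n)^2-\frac b{2n\lambda}
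\]
to the drift of $W$. Fires contribute at least $-xb$. Therefore
\[
\E\int_0^T(u^n)^2\,dt\le2x+\Big(2x+\frac1{n\lambda}\Big)\,\E\int_0^Tb\,dt .
\]
To finish, note that $\sum_{k>K}v^n_k\le2u^n$.
\end{proof}

\subsection{Convergence over bounded time intervals}\label{ss:bdd}

Fix $s\ge0$ and a set $A^n\subseteq[n]$ determined by the history up to time $s$. For $t\ge s$, let $y^n_k(t)$ be the fraction of vertices that lie in $A^n$, have not burned during $(s,t]$, and belong to a cluster of size $k$ at time $t$.

For fixed $k$, the drift of $y^n_k$ is $\sum_{i+j=k}iy^n_iv^n_j-ky^n_k+O(\lambda+1/n)$. The error accounts for fires, and for the fact that a cluster cannot merge with itself. The jumps of $y^n_k$ have size $O(1/n)$ and occur at rate $O(n)$. By Doob's inequality, in probability,
\begin{equation}\label{fluid}
\sup_{s\le t\le T}\Big|y^n_k(t)-y^n_k(s)-\int_s^t\Big(\sum_{i+j=k}iy^n_iv^n_j-ky^n_k\Big)dr\Big|\to0 .
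\end{equation}
For $k\ge2$ the same argument applies with $\uv^n$ in place of $\underline y^n$, because the debris of a fire consists of singletons.

\begin{proposition}[Bounded times]\label{prop:bdd}
Under Assumption \ref{ass}, \eqref{ffe} has a solution starting from $\uv(0)$, and for $0<h<T$,
\[
\sup_{t\in[h,T]}\operatorname{dist}\big((\uv^n(t),\pi^n_t),(\uv(t),\pi_t)\big)\to0\quad\text{in probability}.
\]
If $\mu_0$ has no mass at cluster size $\infty$, we may take $h=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: identification of the limit.} By \eqref{fluid}, the processes $(v^n_k)_{k\ge2}$ are tight, with continuous limit points. Pass to a subsequence and use Skorokhod's representation, so that $v^n_k\to v_k$ locally uniformly for each $k\ge2$. Put $v_1=1-\sum_{k\ge2}v_k\ge0$. Then
\[
v^n_1-v_1=\sum_{k=2}^K(v_k-v^n_k)+\sum_{k>K}v_k-\sum_{k>K}v^n_k .
\]
By Lemma \ref{lem:tail}, $\E\int_0^T|v^n_1-v_1|\,dt\to0$. We may thus pass to the limit in \eqref{fluid}, and $\uv$ solves \eqref{ffe} with the prescribed initial value. By Lemma \ref{lem:unique} the limit is deterministic, and the whole sequence converges in probability.

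\emph{Step 2: uniform convergence in $\ell^1$.} By Lemma \ref{lem:cont} and Dini's theorem, $\sum_{k>K}v_k\to0$ uniformly on $[0,T]$. The last display then gives $v^n_1\le v_1+o(1)$ uniformly on $[0,T]$. Here and below $o(1)$ is meant in probability.

For the lower bound, edges arrive at total rate at most $n/2$, and each removes at most two singletons. So $v^n_1(t)\ge v^n_1(t')-(t-t')-o(1)$, uniformly over $0\le t'\le t\le T$. Average this over $t'\in[t-\delta,t]$, where $\delta\le h$ is small. Step 1 and the continuity of $v_1$ give $v^n_1\ge v_1-o(1)$ uniformly on $[h,T]$. If $\mu_0$ has no mass at $\infty$, then $v^n_1(0)\to v_1(0)$, and the choice $t'=0$ covers small times. Since $\uv^n$ and $\uv$ are probability vectors, the convergence holds uniformly in $\ell^1$.

\emph{Step 3: ages.} Suppose that $y^n_k(s)\to y_k(s)$ for every $k$. By \eqref{fluid} and induction on $k$, the process $y^n_k$ converges uniformly on $[s,T]$ to the solution of $\dot y_k=\sum_{i+j=k}iy_iv_j-ky_k$. The function $Y(t,x)=\sum_ky_k(t)e^{-kx}$ satisfies $\partial_tY=u\,\partial_xY$ for $x>0$, so it is constant along characteristics. Letting these decrease to $x_t$ gives $Y(t,0)=Y(s,x_t(s))$. Since $y^n_k\le v^n_k$, Step 2 controls the tail of the sum over $k$. Hence, uniformly for $t\in[h\vee s,T]$,
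\begin{equation}\label{survive}
\sum_ky^n_k(t)\to\sum_ky_k(s)e^{-kx_t(s)} .
\end{equation}

Call $t-a^n_t(i)$ the birth time of $i$. First take $s>0$ and $A^n=[n]$. By \eqref{survive} and \eqref{back}, the fraction of vertices with birth time at most $s$ tends to
\[
1-u(s,x_t(s))=1-\int_s^te^{-x_t(r)}\varphi(r)\,dr .
\]
Next take $s=0$ and $A^n=\{i:a^n_0(i)>a\}$, where $a>0$ is not an atom of the age marginal of $\mu_0$. The fraction of vertices with birth time less than $-a$ tends to
\[
\int_{\{a'>a\}}e^{-kx_t(0)}\,d\mu(a',k).
\]
Both limits agree with \eqref{pit}. So the distribution functions of the birth times converge at a dense set of points, uniformly in $t\in[h,T]$. The birth times lie between the initial birth times and $T$, so their laws are tight uniformly in $t$. Thus $\dL(\pi^n_t,\pi_t)\to0$ uniformly on $[h,T]$.
\end{proof}

Any probability vector $\uv(0)$ arises from initial states satisfying Assumption \ref{ass}. Indeed, take $\lfloor nv_k(0)/k\rfloor$ clusters of each size $k\ge2$, leave the other vertices isolated, and set all ages to zero. Proposition \ref{prop:bdd} therefore provides existence. With Lemmas \ref{lem:cont}, \ref{lem:phi} and \ref{lem:unique}, this completes the proof of Theorem \ref{thm:wp}.

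\subsection{Convergence at all times}\label{ss:long}

\begin{proof}[Proof of Theorem \ref{thm:equil}]
By the Markov property at time $s_n-\Lambda$, it suffices to find a constant $\Lambda=\Lambda(\epsilon)$ such that, for every deterministic sequence of initial states,
\[
\P\Big(\sup_{t\in[\Lambda,\Lambda+T]}\operatorname{dist}\big((\uv^n(t),\pi^n_t),(\uw,\pi_*)\big)>\epsilon\Big)\to0 .
\]
Indeed, this convergence is then automatically uniform over initial states.

Let $\tilde\pi^n_t$ be the empirical age distribution obtained by replacing all initial ages by $0$. Every subsequence has a further subsequence along which these modified initial states satisfy Assumption \ref{ass}. Along it, Proposition \ref{prop:bdd} and Theorem \ref{thm:relax} give
\[
\sup_{t\in[\Lambda,\Lambda+T]}\operatorname{dist}\big((\uv^n(t),\tilde\pi^n_t),(\uw,\pi_*)\big)\le\delta(\Lambda)+o(1),
\]
where $\delta(\Lambda)\to0$ as $\Lambda\to\infty$, and $\delta$ does not depend on the initial states.

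The true and modified ages differ only at vertices that have not yet burned. These have modified age $t\ge\Lambda$. So if $\delta(\Lambda)<1$, then uniformly in $t\in[\Lambda,\Lambda+T]$,
\[
\dL(\pi^n_t,\tilde\pi^n_t)\le\tilde\pi^n_t([\Lambda,\infty))\le\pi_*([\Lambda-1,\infty))+\delta(\Lambda)+o(1).
\]
It remains to choose $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If the theorem failed, there would be times $s_n\ge h$ and a subsequence along which the probability stays bounded away from zero. We may assume that $s_n$ is either bounded or tends to infinity. The first case contradicts Proposition \ref{prop:bdd}. The second contradicts Theorems \ref{thm:relax} and \ref{thm:equil}.
\end{proof}

\subsection{The local weak limit}\label{ss:loc}

The next lemma is a standard moment calculation for inhomogeneous random graphs, cf.\ \cite{BJR}. We include it because no integrability of $\pi$ is assumed.

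\begin{lemma}[Finite clusters of age-driven graphs]\label{lem:irg}
Suppose that the empirical measure $\pi^n$ of $\underline a^n$ converges weakly in probability to a probability measure $\pi$ on $[0,\infty)$. Let $\mathcal C(i)$ be the cluster of $i$ in $\Gage(n,\underline a^n)$, rooted at $i$. For every finite connected rooted graph $H$ and every bounded continuous $f$,
\[
\frac1n\sum_{i=1}^nf(a^n(i))\,\mathbf 1[\mathcal C(i)\simeq H]\to\E\big(f(a(\rho))\,\mathbf 1[T^\pi\simeq H]\big)\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
By conditioning and passing to subsequences, we may assume that the ages are deterministic. Let $H$ have $k$ vertices, and let $B$ be a continuity point of $\pi$. At most $kn\,\pi^n((B,\infty))$ vertices lie in clusters of size $k$ that contain an age above $B$. It therefore suffices to treat clusters with all ages at most $B$, and then let $B\to\infty$.

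Fix $k$ distinct vertices with ages $a_1,\dots,a_k\le B$, and a connected graph on them with edge set $E$. This graph is a cluster with probability
\[
(1+O(1/n))\,n^{-|E|}\prod_{\{i,j\}\in E}(a_i\wedge a_j)\,\prod_{i=1}^k\exp\Big(-\int(a_i\wedge b)\,d\pi^n(b)\Big).
\]
For two disjoint vertex sets, the joint probability factorizes up to a factor $1+O(1/n)$. Two different clusters cannot overlap. So the truncated average has variance $O(1/n)$.

If $H$ is not a tree, then $|E|\ge k$ and the mean is $O(1/n)$. If $H$ is a tree, the mean tends to
\[
\frac1{(k-1)!}\sum_E\int_{[0,B]^k}f(a_1)\prod_{\{i,j\}\in E}(a_i\wedge a_j)\prod_{i=1}^ke^{-\int(a_i\wedge b)\,d\pi(b)}\,d\pi(a_1)\cdots d\pi(a_k),
\]
where $E$ ranges over the trees on $[k]$ that are isomorphic to $H$ when rooted at $1$. By the Poisson construction of $T^\pi$, this equals the required expectation, restricted to trees with all ages at most $B$.
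\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(i) Lemma \ref{lem:irg} and the convergence of $\pi^n_0$ give Assumption \ref{ass}. By \cite[Theorem 2.6]{CRY}, if the initial graph is age-driven, then conditionally on the ages up to time $t$ the graph $\G^n_t$ is distributed as $\Gage(n,\underline a^n_t)$. Now apply Theorem \ref{thm:uniform} and Lemma \ref{lem:irg}. The limit is almost surely finite, because $\P(|T^{\pi_t}|=k)=\lim_nv^n_k(t)=v_k(t)$.

(ii) Condition on the initial state, on the lightning strikes, and on the sets of vertices burned up to time $t$. We claim that the edges of $\G^n_t$ are then independent, and that a pair $\{i,j\}$ containing a vertex that has burned is an edge with probability $1-\exp(-(a^n_t(i)\wedge a^n_t(j))/n)$.

This follows by induction over the strikes. Between strikes, pairs acquire edges independently. At a strike, the event that the burning cluster has a given vertex set depends only on the pairs that meet this set. After the fire, all of those pairs are non-edges, and the conditional law of the other pairs is unchanged.

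We may therefore couple $\G^n_{s_n}$ with $\Gage(n,\underline a^n_{s_n})$ so that they differ only on pairs of vertices that have never burned. Such vertices have age at least $s_n$, so by Theorem \ref{thm:equil} their number $m_n$ is $o(n)$ in probability. If $H$ has $k$ vertices, the numbers of vertices with cluster $H$ in the two graphs differ by at most $2km_n$. The result follows from Theorem \ref{thm:equil} and Lemma \ref{lem:irg}, which also give $\P(|T^{\pi_*}|=k)=w_k$.
\end{proof}

\end{document}
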